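\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{defn}[equation]{Definition}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{note}[equation]{Note}

\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ra}{\rightarrow}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\nr}{\mathrm{nr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator*{\colim}{colim}

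\begin{document}

\title{A Grothendieck--Serre Theorem for Higher Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an object of an algebraic higher gerbe over a regular semilocal
domain containing $\Q$ is determined up to isomorphism by its generic fiber.
The homotopy groups of the gerbe may be any algebraic groups, and its
Postnikov invariants are arbitrary. We also prove that an object over the
fraction field extends to the ring if and only if it extends in codimension
one and its underlying adjoint torsor extends. In particular, the injectivity
and purity theorems of Bloch and Ogus hold for \'etale cohomology with
coefficients in any connected homotopy type with finitely many homotopy
groups, all finite.
\end{abstract}

\maketitle

\section{Introduction}

There are two classical injectivity theorems for regular local rings: the
Grothendieck--Serre statement for torsors, and the Bloch--Ogus theorem for
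\'etale cohomology. This paper shows that in characteristic zero both are
cases of one theorem about higher stacks, and proves the corresponding purity
theorem.

We start from Hollander's description of stacks as {\it homotopy sheaves}
\cite{Holl}, which applies equally to presheaves of $n$-types \cite{DHI}.
As she points out, the presheaf $\pi_0\cX$ of isomorphism classes in a stack
$\cX$ is rarely a sheaf. The extreme case is a {\it gerbe}, where all objects
are isomorphic \'etale locally. The sets $\pi_0\cX(T)$ are then the
non-abelian cohomology of $T$. They are $H^1(T,G)$ for $\cX=BG$, and $H^n(T,A)$
for $\cX=K(A,n)$.

One can still ask how these sets behave for the Zariski topology. We show that
on a regular scheme they behave locally like functions: they are determined by
their generic values and, apart from one classical obstruction in degree one,
they extend across codimension two.

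\begin{defn}\label{defn-gerbe}
Let $k$ be a field of characteristic zero. An {\bf algebraic gerbe over $k$}
is an \'etale stack of $n$-types $\cX$ on $k$-schemes, for some $n$, such that
\begin{itemize}
\item the sheaf associated to $\pi_0\cX$ is a point,
\item the homotopy sheaves of $\cX$, at a base point defined over a finite
extension of $k$, are group schemes of finite type.
\end{itemize}
An {\bf algebraic gerbe over a $k$-algebra $R$} is a stack of the form
$\cY=\cX\times_{\cS}\Spec R$, where $\cX\ra\cS$ is a map of algebraic gerbes
over $k$ which is surjective on $\pi_1$, and $\Spec R\ra\cS$ is any map.
\end{defn}

The homotopy groups need not be connected, affine or reductive. The second
half of the definition allows twisted coefficients. It includes $BG$ for every
reductive group scheme $G$ over a regular domain $R$, and every locally
constant gerbe with finite homotopy groups (Example \ref{examples}).

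\begin{thm}\label{main-inj}
Let $R$ be a regular semilocal domain containing $k$, with fraction field $K$,
and let $\cY$ be an algebraic gerbe over $R$. Then
$$\pi_0\cY(R)\ra\pi_0\cY(K)$$
is injective. So is $\pi_i(\cY(R),y)\ra\pi_i(\cY(K),y)$, for every $i\geq1$
and every $y\in\cY(R)$.
\end{thm}

Next we describe the image. An object of $\cY(K)$ is {\it unramified} if its
class comes from $\cY(R_{\mathfrak p})$ for every prime $\mathfrak p$ of height
one. The {\it adjoint quotient} $\cY^{\ad}$ is the ordinary gerbe obtained from
$\cY$ by killing the higher homotopy groups and the largest solvable normal
subgroup of $(\pi_1\cY)^0$. Its automorphism groups are extensions of finite
groups by adjoint semisimple groups.

\begin{thm}\label{main-pur}
In the situation of Theorem \ref{main-inj}, a class in $\pi_0\cY(K)$ comes from
$\cY(R)$ if and only if it is unramified and its image in $\pi_0\cY^{\ad}(K)$
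comes from $\cY^{\ad}(R)$. If $(\pi_1\cY)^0$ is solvable, then every unramified
class comes from $\cY(R)$.
\end{thm}

Thus the higher homotopy of a gerbe never obstructs purity, and the purity
question for all algebraic gerbes reduces to the question of
Colliot-Th\'el\`ene and Sansuc \cite{CTS} for adjoint groups. For finite
coefficients there is no condition left, and we obtain a non-abelian
Bloch--Ogus theorem.

\begin{cor}\label{cor-finite}
Let $F$ be a connected space with finitely many nonzero homotopy groups, all of
them finite. Let $\cY$ be a stack over $R$ which is \'etale locally the
constant stack $F$. Then
$$\pi_0\cY(R)=\bigcap_{\operatorname{ht}\mathfrak p=1}\pi_0\cY(R_{\mathfrak p})
\ \subset\ \pi_0\cY(K).$$
\end{cor}

Gerbes with two Postnikov stages give a statement which does not mention higher
stacks. Let $G$ and $A$ be algebraic groups over $k$, with $A$ commutative. A
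reduced class in $H^{d+1}(BG,A)$ loops to a natural homomorphism
$\omega:G(T)\ra H^d(T,A)$.

\begin{cor}\label{cor-coker}
Let $d\geq1$ and $Q(T)=H^d(T,A)/\omega G(T)$. Then $Q(R)\ra Q(K)$ is injective,
and its image is the intersection of the $Q(R_{\mathfrak p})$ over the primes of
height one.
\end{cor}

Finally, every algebraic gerbe gives a birational invariant. For a finitely
generated field $L/k$, let $H_{\nr}(L,\cX)\subset\pi_0\cX(L)$ be the set of
classes which come from every discrete valuation ring of $L$ containing $k$.

\begin{cor}\label{cor-nr}
Let $\cX$ be an algebraic gerbe over $k$.
\begin{enumerate}
\item The Nisnevich sheaf associated to $\pi_0\cX$ on smooth $k$-schemes is
$\A^1$-invariant, and equals $\pi_0^{\A^1}\cX$.
\item The map $H_{\nr}(L,\cX)\ra H_{\nr}(L(t),\cX)$ is a bijection.
\item If $(\pi_1\cX)^0$ is solvable and $X$ is a smooth proper variety, then
$H_{\nr}(k(X),\cX)$ is the set of global sections of the Zariski sheaf on $X$
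associated to $\pi_0\cX$.
\end{enumerate}
\end{cor}

The theorems do not follow from the abelian case by a formal induction. If
$\cY'\ra\cY$ has fiber $K(A,n)$, a nonempty fiber of
$\pi_0\cY'(K)\ra\pi_0\cY(K)$ is the set of orbits of the group $\pi_1\cY(K)$ on
a torsor under $H^n(K,A)$. This group is in general non-abelian, and larger
than $\pi_1\cY(R)$. So injectivity at one stage already contains a purity
statement about the action of the stage below.

We avoid these orbit sets by working on a curve over $R$, relative to a
section. There the obstruction groups can be made to {\it vanish}. On the
affine line this is homotopy invariance. On a general curve it happens after
passing to a tower of finite covers, because semilocal rings of smooth
varieties are aspherical.

\subsection{Relation to other work}

For $\cY=BG$ with $G$ reductive, Theorem \ref{main-inj} is the characteristic
zero case of the theorem of Fedorov and Panin \cite{FP}. For constant groups see
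Colliot-Th\'el\`ene and Ojanguren \cite{CTO2}, and Bouthier, \v Cesnavi\v cius
and Scavia \cite{BCS}. For finite abelian coefficients both theorems are due to
Bloch, Ogus and Gabber \cite{BO,CTHK}, and for non-constant complexes to Panin
and Zainoulline \cite{PZ}. When $G$ is reductive, $d=1$ and $\omega$ is the
boundary map of a central isogeny, the purity in Corollary \ref{cor-coker} is a
theorem of Panin \cite{Pa}. For reductive $G$ and $\cX=BG$, Corollary
\ref{cor-nr}(1) is due to Elmanto, Kulkarni and Wendt \cite{EKW}. For
$\cX=K(\mu_m^{\otimes j},n)$ the set $H_{\nr}$ is the unramified cohomology of
\cite{CTO1}.

Morel \cite{Mo} shows that the $\A^1$-homotopy sheaves of a space pointed over
$k$ are unramified in positive degrees, and D\'eglise and Pawar \cite{DP} study
unstable coniveau filtrations. Our concern is with $\pi_0$, and with base points
defined only over $R$. To our knowledge the theorems above are new for general
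gerbes, already in the case of Corollary \ref{cor-finite}.

The geometric framework is not new. Passing to a relative curve, making the
coefficients constant on a finite cover, and patching to the affine line is the
method of Quillen, Gabber, Colliot-Th\'el\`ene, Ojanguren and Panin, in the form
given in \cite{PSV}. In Appendix A, the modification of a torsor along an
\'etale divisor comes from \cite{FP}, and the use of $\Bun_G$ from \cite{CF}.
What we add are Proposition \ref{equate}, which makes an object of an arbitrary
gerbe constant; Theorem \ref{line}, which lifts the modification to the gerbe;
and the descent argument of Proposition \ref{step}, which needs no transfers.

We do not decide purity for adjoint groups. Nor do we treat positive or mixed
characteristic, where for ordinary torsors see \cite{FP,BCS,Liu}.

\subsection{Contents}

In section $2$ we refine the Postnikov tower of an algebraic gerbe and study the
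cohomology of its layers. Section $3$ treats the affine line, and section $4$
general relative curves. In section $5$ we prove Theorems \ref{main-inj} and
\ref{main-pur}, and in section $6$ the corollaries. Appendix A contains a
deformation lemma for torsors on $\PP^1$, and Appendix B the geometric facts
used in section $4$.

\subsection{Notation and Assumptions}

Throughout, $k$ has characteristic zero, cohomology is \'etale, and fibers and
fiber products are homotopy fibers and fiber products. Points of the space
$\cX(T)$ are called {\it objects}, and paths are called {\it isomorphisms}.
\begin{itemize}
\item A scheme is {\it essentially smooth} if it is a localization of a smooth
$k$-scheme of finite type. A ring is {\it geometric} if it is the
semilocalization of a smooth affine integral $k$-scheme at finitely many points.
\item For a $T$-scheme $T'$, an object over $T'$ is {\it constant} if it is
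isomorphic to the pullback of an object over $T$. We often use the same letter
for an object, or a sheaf, and its pullbacks.
\item Suppose $\phi:C\ra T$ is \'etale and is an isomorphism over a closed
subscheme $Z\subset T$. For an \'etale stack $\cX$ we have
$$\cX(T)\simeq\cX(C)\times_{\cX(C-Z)}\cX(T-Z).$$
We refer to this as {\it patching}.
\end{itemize}

\section{Postnikov Towers of Algebraic Gerbes}

In this section we decompose an algebraic gerbe into its adjoint quotient and a
sequence of abelian layers.

\begin{example}\label{examples}
Let $G$ be a reductive group scheme over a regular domain $R\supset k$, with
split form $G_0$. Since $R$ is normal, the $\Aut(G_0)$-torsor defining $G$
reduces to a subgroup $\Theta$ with finitely many components. Then $BG$ is a
pullback of $B(G_0\rtimes\Theta)\ra B\Theta$.

If $F$ is as in Corollary \ref{cor-finite}, then $B\!\Aut(F)$ also has finitely
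many homotopy groups, all finite. A locally constant stack with fiber $F$ is a
pullback of the universal fibration over $B\!\Aut(F)$, regarded as a map of
constant stacks.
\end{example}

\subsection{The Tower}

Fix $\cX\ra\cS$ as in Definition \ref{defn-gerbe}, and let $F$ be its fiber over
a point defined over a finite extension of $k$. Algebraic groups in
characteristic zero are smooth, so their kernels, quotients and extensions,
formed in \'etale sheaves, are again algebraic groups. By the long exact
sequence $F$ is an algebraic gerbe.

Let $N$ be the largest solvable normal subgroup of $(\pi_1F)^0$. A connected
algebraic group is affine modulo its center, so $(\pi_1F)^0/N$ is adjoint
semisimple. Put $\bar G=\pi_1F/N$.

\begin{prop}\label{tower}
There is a factorization through algebraic gerbes over $k$,
$$\cX=\cX_m\ra\cdots\ra\cX_1\ra\cX_0\ra\cS,$$
in which $\cX_0\ra\cS$ has fiber $B\bar G$, and each $\cX_{i+1}\ra\cX_i$ has
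fiber $K(A,n)$, where $n\geq1$ and $A$ is a vector group, a torus, an abelian
variety or a finite abelian group.
\end{prop}

\begin{proof}
A commutative algebraic group is filtered by its identity component, the largest
connected affine subgroup of this, and the unipotent part of the latter. The
quotients are of the four listed kinds. Apply this to $\pi_nF$ for $n\geq2$, and
to the quotients of the derived series of $N$.

The resulting subgroups $B\subset\pi_nF$ are canonical. They are therefore stable
under the smooth group $\pi_1\cX$ and compatible with Galois descent. Each
determines a stage of the Moore--Postnikov tower of $\cX\ra\cS$ whose fiber has
$\pi_nF/B$ as its top homotopy group. These stages are the $\cX_i$.
\end{proof}

For $\cY=\cX\times_\cS\Spec R$ we write $\cY_i=\cX_i\times_\cS\Spec R$, so that
$\cY_0=\cY^{\ad}$.

Each map $\cX_{i+1}\ra\cX_i$ is a gerbe banded by a sheaf of abelian groups on
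$\cX_i$, and the usual obstruction theory applies \cite[7.2.2]{Lu}. For
$x\in\cX_i(T)$ let $A_x$ be the pullback of the band. Suppose given $T'\ra T$
(where $T'$ may be empty) and a lift of $x|_{T'}$ to $\cX_{i+1}$. Then
\begin{itemize}
\item the lift extends to $T$ if and only if a natural class in
$H^{n+1}(T,T';A_x)$ vanishes,
\item in that case the isomorphism classes of extensions form a torsor under
$H^n(T,T';A_x)$.
\end{itemize}
Taking $\cS$ to be a point and inducting on the tower, we see that algebraic
gerbes are {\it continuous}: they take cofiltered limits of quasi-compact
quasi-separated schemes, with affine transition maps, to colimits.

\begin{note}\label{finite-gerbes}
A {\it finite gerbe} is a stack which is \'etale locally $B\Phi$ for a finite
group $\Phi$. On a regular $k$-scheme $T$, the standard properties of finite
\'etale covers give the following. Isomorphisms in a finite gerbe extend uniquely
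from dense open sets, objects extend across codimension two, and objects over
$\A^1_T$ are constant.
\end{note}

If $A$ is a vector group, then $A_x$ is a vector bundle. In the other three cases
we call the layer {\it rigid}. A connected group then acts trivially on $A$. So
$A_x$ depends only on the image of $x$ in the finite gerbe obtained from $\cX_i$
by killing $(\pi_1\cX_i)^0$ and the higher homotopy groups.

\subsection{Cohomology of the Layers}

Call an abelian sheaf on $T$ {\it rigid} if, on some finite \'etale cover, it
is the pullback of a split torus, an abelian variety or a finite abelian group
over a finite extension of $k$. The band $A_x$ of a rigid layer is rigid.

\begin{note}\label{divisible}
If $A$ is rigid and $r\geq1$, the kernel and cokernel of $r:A\ra A$ are finite
and locally constant. So if the cohomology of a pair vanishes with coefficients
in these sheaves, its cohomology groups with coefficients in $A$ are
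$\Q$-vector spaces.
\end{note}

\begin{lemma}\label{rigid}
Let $T$ be essentially smooth and let $A$ be rigid on $T$.
\begin{enumerate}
\item The map $H^j(T,A)\ra H^j(\A^1_T,A)$ is bijective for all $j$.
\item If $T$ is semilocal, then $H^j(T,A)$ is torsion for $j\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite locally constant sheaves (1) is \cite[XV, 2.2]{SGA4}. By Note
\ref{divisible} both statements may now be checked after tensoring with $\Q$.
Using the trace of a finite \'etale cover, we may assume that $A$ is $\G_m$ or a
constant abelian variety.

On a regular scheme $H^j(-,\G_m)$ is torsion for $j\geq2$ \cite[1.4]{Gr}. Units
and the Picard group are homotopy invariant, and the latter vanishes on semilocal
schemes.

For an abelian variety, Weil's extension theorem says that $A$ is the direct
image of its restriction to the generic points. Higher Galois cohomology is
torsion, so the Leray spectral sequence shows that $H^j(-,A)$ is torsion for
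$j\geq1$, on $T$ and on $\A^1_T$. Finally $A(\A^1_T)=A(T)$.
\end{proof}

\section{Gerbes over the Affine Line}

Here we show that on the affine line an algebraic gerbe is controlled by its
adjoint quotient.

\begin{prop}\label{lifting}
Let $T$ be affine and essentially smooth, and let $\cY$ be an algebraic gerbe over
$T$. Restriction to the zero section gives a map
$$\cY(\A^1_T)\ra\cY^{\ad}(\A^1_T)\times_{\cY^{\ad}(T)}\cY(T)$$
whose fibers are nonempty and connected. In particular:
\begin{enumerate}
\item an object of $\cY^{\ad}(\A^1_T)$ lifts to $\cY$, extending any given lift on
the zero section,
\item an object of $\cY(\A^1_T)$ is constant if its image in $\cY^{\ad}$ is.
\end{enumerate}
\end{prop}

\begin{proof}
Maps with nonempty connected fibers are closed under composition and base change.
So it is enough to treat each map $\cY_{i+1}\ra\cY_i$, and for this it is enough
that $H^j(\A^1_T,T;A_x)=0$ for $j\geq1$ and $x\in\cY_i(\A^1_T)$. For a vector
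bundle this holds because $T$ is affine. For a rigid layer $A_x$ is pulled back
from $T$, by Note \ref{finite-gerbes}, and Lemma \ref{rigid} applies.

For (2), suppose $x$ has constant image. Choose an isomorphism between the images
of $x$ and of the constant object $x(0)$, and adjust it to be the identity on the
zero section. Then $x$ and $x(0)$ have isomorphic images in the fiber product.
\end{proof}

\begin{cor}\label{field}
If $\cY$ is an algebraic gerbe over a finitely generated field $L/k$, every object
of $\cY(\A^1_L)$ is constant.
\end{cor}

\begin{proof}
Take the value at $0$ as base point. The image of the object in $\cY^{\ad}$ is
then a torsor under a form of $\bar G$, trivialized at $0$. It reduces to the
identity component by Note \ref{finite-gerbes}. In characteristic zero, torsors
on $\A^1_L$ under connected reductive $L$-groups are constant \cite{RR}. Now apply
Proposition \ref{lifting}(2).
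\end{proof}

Over a ring the adjoint torsor need not be constant. But if it is trivial near
infinity, then after a ramified pullback it can be deformed to a constant one,
and Proposition \ref{lifting} lets us lift the deformation.

\begin{thm}\label{line}
Let $R$ be geometric and let $\cY$ be an algebraic gerbe over $R$. Suppose that
$x\in\cY(\A^1_R)$ is constant outside a closed subscheme $Z$ which is finite over
$R$. Then $x(0)\cong x(1)$.
\end{thm}

\begin{proof}
Suppose $x\cong y$ outside $Z$, with $y\in\cY(R)$. The image of $y$ identifies
$\cY^{\ad}$ with the classifying stack of a form of $\bar G$ over $R$. Let $H$ be
its identity component. The image of $x$ is a torsor which is trivial outside
$Z$. By Note \ref{finite-gerbes} it reduces to an $H$-torsor which is trivial
outside $Z$. As $Z$ is closed in $\PP^1_R$, this extends to an $H$-torsor $E$ on
$\PP^1_R$, still trivial outside $Z$.

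Pulling back along $t\mapsto t^d$ changes neither the hypotheses nor $x(0)$ and
$x(1)$. So by Proposition \ref{deform} we may assume there is an $H$-torsor $\cE$
on $\A^2_R=\Spec R[t,u]$ which restricts to $E$ on the line $u=0$, and is constant
on each of the lines
$$t=0,\qquad u=1,\qquad t=1.$$
By Proposition \ref{lifting}(1), with $T=\Spec R[t]$, it lifts to an object
$\tilde x\in\cY(\A^2_R)$ which restricts to $x$ on $u=0$. By Proposition
\ref{lifting}(2), $\tilde x$ is constant on the same three lines. Hence
$$x(0)=\tilde x(0,0)\cong\tilde x(0,1)\cong\tilde x(1,1)\cong\tilde x(1,0)=x(1).
\qedhere$$
\end{proof}

\section{Gerbes over Relative Curves}

In this section $R$ is geometric. We show that any object of an algebraic gerbe on
a curve over $R$ becomes constant on a suitable cover.

\subsection{Pointed Curves}

\begin{defn}
A {\bf pointed curve} $(C,\Delta,Z)$ consists of a connected smooth affine
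$R$-scheme $C$ of relative dimension one, a section $\Delta$, and a closed
subscheme $Z\supset\Delta$ which is finite over $R$. A {\bf refinement} of it is a
pointed curve $(C',\Delta',Z')$ with an \'etale $R$-map $C'\ra C$ which carries
$\Delta'$ to $\Delta$, and such that $Z'$ is the preimage of $Z$.
\end{defn}

Note that $Z'$ is required to be finite over $R$, so an arbitrary \'etale
neighborhood of $\Delta$ is not a refinement. We need three standard facts, which
are explained in Appendix B.

\begin{lemma}\label{geometry}
\begin{enumerate}
\item Let $R$ be a semilocalization of a smooth affine integral $k$-scheme $U$ of
positive dimension, and let $Z_1\subsetneq U$ be closed. There are a pointed curve
$(C,\Delta,Z)$ and a flat map $\rho:C\ra U$ such that $\rho\Delta$ is the natural
map $\Spec R\ra U$, and $\rho^{-1}Z_1\subset Z$.
\item Given a pointed curve, after shrinking $C$ around $Z$ there is an \'etale
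$R$-map $\phi:C\ra\A^1_R$ which embeds $Z$ as a closed subscheme and is an
isomorphism over it. We may arrange that $\phi\Delta$ is the section $0$, and that
$\phi(Z)$ misses the section $1$.
\item The spectrum $T$ of a geometric ring is aspherical: for every finite locally
constant abelian sheaf $M$ we have $H^*(\pi_1T,M)\cong H^*(T,M)$.
\end{enumerate}
\end{lemma}

\subsection{Making an Object Constant}

Fix a pointed curve. Let $C_0$ be the semilocalization of $C$ at the closed points
of $Z$. It contains $Z$, and it is the spectrum of a geometric ring. The section
$\Delta$ identifies $\Gamma=\pi_1\Spec R$ with a closed subgroup of $\pi_1C_0$.
Let $\hat C$ be the limit of the finite \'etale covers of $C_0$ given by the open
subgroups containing $\Gamma$. Then $\Delta$ lifts to $\hat C$, and
$\pi_1\hat C=\Gamma$. In particular, a section over $\Delta$ of a finite \'etale
$\hat C$-scheme extends to $\hat C$.

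\begin{lemma}\label{vanish}
Let $A$ be a rigid sheaf or a vector bundle on $\Spec R$. Then
$H^j(\hat C,\Delta;A)=0$ for $j\geq1$.
\end{lemma}

\begin{proof}
Since $\Delta$ is a retract of $\hat C$, the relative group is a direct summand of
$H^j(\hat C,A)$. This settles the case of a vector bundle. If $M$ is finite and
locally constant on $\Spec R$, Lemma \ref{geometry}(3), for $C_0$ and for $R$,
gives
$$H^*(\hat C,M)=\colim_{\Pi\supset\Gamma}H^*(\Pi,M)=H^*(\Gamma,M)=H^*(R,M).$$
So for rigid $A$ the relative groups are $\Q$-vector spaces, by Note
\ref{divisible}. For $j\geq1$ they are also torsion, by Lemma \ref{rigid}(2)
applied to the finite covers of $C_0$.
\end{proof}

\begin{lemma}\label{bottom}
Let $G$ be an extension of a finite \'etale $R$-group by an adjoint semisimple
$R$-group $H$. If $E$ is a $G$-torsor on $\hat C$, every section of $E$ over
$\Delta$ extends to $\hat C$.
\end{lemma}

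\begin{proof}
The given section extends in the finite \'etale scheme $E/H$, so we may assume
$G=H$. The torsor and the section are defined on a finite cover $C_1$ in the
tower.

The residue fields of $R$ are infinite, so there is $\xi\in\Lie(H)$ which is
regular semisimple in every fiber. Its centralizer is a maximal torus $T$. The
given section identifies the adjoint bundle $\ad E$ over $\Delta$ with $\Lie(H)$.
By the Chinese remainder theorem $\xi$ lifts to a section of $\ad E$ which is
regular semisimple at every closed point of $C_1$, and hence everywhere. The
centralizer of the lift is a maximal torus of $\Aut(E)$. Maximal tori are
conjugate \'etale locally, so $E$ reduces to the normalizer of $T$, compatibly
with the section over $\Delta$.

The Weyl group is finite \'etale, so on $\hat C$ the torsor reduces further to
$T$, again compatibly. The torus $T$ is rigid because $R$ is normal, and
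$H^1(\hat C,\Delta;T)=0$ by Lemma \ref{vanish}.
\end{proof}

\begin{prop}\label{equate}
Let $\cX$ be an algebraic gerbe over $k$, let $(C,\Delta,Z)$ be a pointed curve,
and let $x\in\cX(C)$. On some refinement there is an isomorphism between $x$ and
the constant object $\Delta^*x$ which is the identity on the section.
\end{prop}

\begin{proof}
It suffices to find such an isomorphism over $\hat C$. By continuity it is then
defined on a finite \'etale cover of an affine open neighborhood of $Z$, and this
is a refinement.

Use the tower of Proposition \ref{tower} with $\cS$ a point. In $\cX_0$ the
isomorphisms from $\Delta^*x$ to $x$ form a torsor under an $R$-group as in Lemma
\ref{bottom}, with the identity as a section over $\Delta$. So the isomorphism
exists in $\cX_0(\hat C)$.

Suppose it has been found in $\cX_i(\hat C)$. The images of $x$ and $\Delta^*x$ in
$\cX_{i+1}$ are then two lifts of the same constant object, and they agree on
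$\Delta$. They differ by a class in $H^n(\hat C,\Delta;A)$, where $n\geq1$ and the
band $A$ is pulled back from $R$. This group is zero by Lemma \ref{vanish}.
\end{proof}

\begin{note}\label{twist}
We will use this as follows. Let $\rho:C\ra U$ be as in Lemma \ref{geometry}(1),
let $\cY=\cX\times_\cS U$, and let $y\in\cY(U)$. Apply Proposition \ref{equate} to
$\rho^*y$, regarded as an object of $\cX$. The image of the resulting isomorphism
in $\cS$ identifies the gerbe $\rho^*\cY$ with the pullback of $\cY|_{\Spec R}$
along $C\ra\Spec R$. This identification is the identity on $\Delta$, and it
carries $\rho^*y$ to the constant object $y$.
\end{note}

\section{Injectivity and Purity}

We now prove the two main theorems. By Popescu's theorem \cite[07GC]{SP}, a
regular semilocal domain $R\supset k$ is a filtered colimit of smooth
$k$-algebras. Keep in each of these the component to which $\Spec R$ maps, and
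invert the elements which become units in $R$. This gives
$$R=\colim R_\alpha,$$
where $R_\alpha$ is geometric and non-units of $R_\alpha$ map to non-units of $R$.

\subsection{Injectivity}

\begin{proof}[Proof of Theorem \ref{main-inj}]
Let $y,y'\in\cY(R)$ be isomorphic over $K$, and hence over $R[1/h]$ for some
$h\neq0$. By continuity the map $\Spec R\ra\cS$, the two objects and the
isomorphism descend to some $R_\alpha$. So we may assume $R$ is geometric and not
a field. Then $\cY$, $y$ and $y'$ are defined on a smooth affine model $U$ of $R$,
and $y\cong y'$ outside a closed subset $Z_1\subsetneq U$.

Choose $(C,\Delta,Z)$ and $\rho$ as in Lemma \ref{geometry}(1). After refining as
in Note \ref{twist}, we may regard $\rho^*y'$ as an object of $\cY(C)$, where $C$
is viewed as an $R$-scheme. This object restricts to $y'$ on $\Delta$, and is
isomorphic to the constant object $y$ outside $Z$.

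Choose $\phi$ as in Lemma \ref{geometry}(2), and patch $\rho^*y'$ on $C$ with $y$
on $\A^1_R-Z$. We obtain $x\in\cY(\A^1_R)$, constant outside $Z$, with
$x(0)\cong y'$ and $x(1)\cong y$. By Theorem \ref{line}, $y\cong y'$.

Now let $i\geq1$, and return to a general $R$. Let $\cX'$ be the stack of maps
from the sphere $S^i$ to the fibers of $\cX\ra\cS$ which are \'etale locally
null-homotopic. Evaluation at the base point is a map $\cX'\ra\cX$ whose fiber is
the identity component of $\Omega^iF$. So $\cX'$ is an algebraic gerbe over $k$,
and the identity component of $\Omega^i_y\cY$ is an algebraic gerbe
$\cY'=\cX'\times_\cX\Spec R$ over $R$.

Suppose that $\gamma\in\pi_i(\cY(R),y)$ dies over $K$. The $i$th homotopy sheaf of
$(\cY,y)$ is \'etale locally a separated group scheme, so the section of it defined
by $\gamma$ is trivial. Thus $\gamma\in\pi_0\cY'(R)$. It is trivial by the first
part of the proof.
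\end{proof}

\subsection{Purity}

\begin{lemma}\label{glue}
Let $\cY$ be an algebraic gerbe over a regular domain $B$. An unramified object
over the fraction field extends to an open set $V\subset\Spec B$ whose complement
has codimension at least two.
\end{lemma}

\begin{proof}
By continuity the object extends to some dense open $V$. Let $\mathfrak p$ be one
of the finitely many primes of height one outside $V$. Choose an extension to
$B_{\mathfrak p}$. For a small enough neighborhood $V'$ of $\mathfrak p$, this
extension spreads to $V'$ and its generic identification with the given object
spreads to $V\cap V'$. Glue, replace $V$ by $V\cup V'$, and repeat.
\end{proof}

The following proposition moves purity up one layer of the tower.

\begin{prop}\label{step}
Let $R$ be geometric, and let $V\subset\Spec R$ be open with complement of
codimension at least two. Let $y\in\cY_{i+1}(V)$ have image $\bar y\in\cY_i(V)$.
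Suppose that $\bar y$ is isomorphic over $K$ to an object $z\in\cY_i(R)$. Then $y$
is isomorphic over $K$ to an object of $\cY_{i+1}(R)$.
\end{prop}

\begin{proof}
Let $n$ be the degree of the layer, and write $A=A_z$ for its band on $\Spec R$.
If $A$ is a vector bundle, then $z$ lifts over $R$ and all of its lifts over $K$
are isomorphic, so we are done. Assume that the layer is rigid and that $R$ is not
a field.

{\it Passing to a curve.} Spread $\cY$ and $z$ out to a smooth affine model $U$ of
$R$. We may assume that $y$ is defined outside a closed set $Z_2$ of codimension
at least two, and that $\bar y\cong z$ outside a closed set $Z_1$ with
$Z_2\subset Z_1\subsetneq U$. Choose $(C,\Delta,Z)$ and $\rho$ for $Z_1$ as in
Lemma \ref{geometry}(1), and refine as in Note \ref{twist}, for the object $z$.
Since that identification is made in $\cS$, it applies to the whole tower. Then
choose $\phi$ as in Lemma \ref{geometry}(2).

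Put $W=\rho^{-1}Z_2\subset Z$. We use $\phi$ to regard $Z$ and $W$ also as closed
subschemes of $\A^1_R$. As $\rho$ is flat, $W$ has codimension at least two in $C$,
and so it misses the generic fiber. Thus $\A^1_R-W$ contains $\A^1_K$, as well as
the section $1$.

We now have $\rho^*y\in\cY_{i+1}(C-W)$, whose image $\rho^*\bar y$ is isomorphic to
the constant object $z$ outside $Z$. Patching $\rho^*\bar y$ with $z$ on
$\A^1_R-Z$ gives
$$x\in\cY_i(\A^1_R-W),\qquad\phi^*x\cong\rho^*\bar y.$$
By Note \ref{finite-gerbes}, the isomorphism $A_x\cong A$ which we have outside $Z$
extends to $\A^1_R-W$.

{\it Lifting on the line.} By Lemma \ref{rigid}(1) we have
$H^j(\A^1_R,A)=H^j(R,A)$. This group injects into $H^j(C,A)$, because of the
section $\Delta$. So the Mayer--Vietoris sequence for $\phi$ and $W$ breaks into
short exact sequences
\begin{equation}\label{MV}
0\ra H^j(R,A)\ra H^j(\A^1_R-W,A)\oplus H^j(C,A)\ra H^j(C-W,A)\ra0.
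\end{equation}

Let $o\in H^{n+1}(\A^1_R-W,A)$ be the obstruction to lifting $x$ to $\cY_{i+1}$.
We have $\phi^*o=0$, since $\rho^*y$ lifts $\phi^*x$. By \eqref{MV} the pair
$(o,0)$ comes from a class on $R$. That class vanishes on $C$, so it is zero, and
$o=0$. Choose a lift $\tilde x\in\cY_{i+1}(\A^1_R-W)$.

The lifts $\rho^*y$ and $\phi^*\tilde x$ differ by a class in $H^n(C-W,A)$. By
\eqref{MV} it has the form $\phi^*\gamma_1+\gamma_2$, with
$\gamma_1\in H^n(\A^1_R-W,A)$ and $\gamma_2\in H^n(C,A)$. Let
$\beta=\Delta^*\gamma_2\in H^n(R,A)$, and consider the lift
$$x'=\tilde x+\gamma_1+\beta\ \in\ \cY_{i+1}(\A^1_R-W).$$
Then $\rho^*y$ and $\phi^*x'$ differ by $\gamma_2-\beta$, which vanishes on
$\Delta$. Restricting to the generic point of $\Delta$, we find $y\cong x'(0)$ over
$K$. By Corollary \ref{field}, $x'$ is constant on $\A^1_K$. So over $K$ the object
$y$ is isomorphic to $x'(1)$, which is defined over $R$.
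\end{proof}

\begin{proof}[Proof of Theorem \ref{main-pur}]
The two conditions are clearly necessary. Suppose they hold. By Lemma \ref{glue}
the class is represented by some $y\in\cY(V)$, where the complement of $V$ has
codimension at least two. If $R$ is geometric, the result follows from Proposition
\ref{step} by induction on the tower.

In general, shrink $V$ to $D(f)\cup D(g)$, where $f\neq0$ and the common zero set
of $f$ and $g$ has codimension at least two. Descend to some $R_\alpha$ the gerbe,
the elements $f$ and $g$, the object $y$, the given object of $\cY^{\ad}(R)$, and
its isomorphism with the image of $y$ on a nonempty open set. The ring $R_\alpha$
is factorial. A common prime factor of $f$ and $g$ in $R_\alpha$ would be a
non-unit dividing both in $R$, which is impossible. So the complement of
$V_\alpha=D(f)\cup D(g)\subset\Spec R_\alpha$ has codimension at least two.

By the geometric case there is $y'\in\cY(R_\alpha)$ which is generically
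isomorphic to $y$. The kernel $\mathfrak q$ of $R_\alpha\ra R$ lies in $V_\alpha$.
By Theorem \ref{main-inj} we have $y'\cong y$ over $(R_\alpha)_{\mathfrak q}$, and
therefore over $K$.

Finally, if $(\pi_1\cY)^0$ is solvable then $\cY^{\ad}$ is a finite gerbe. The
second condition then follows from the first, by Lemma \ref{glue} and Note
\ref{finite-gerbes}.
\end{proof}

\section{Unramified Classes}

Corollary \ref{cor-finite} follows from the two theorems and Example
\ref{examples}. We prove the other two corollaries.

\begin{proof}[Proof of Corollary \ref{cor-coker}]
Let $\cX$ be the fiber of the pointed map $BG\ra K(A,d+1)$. It is an algebraic
gerbe, and $Q(T)$ is the set of classes in $\pi_0\cX(T)$ whose $G$-torsor is
trivial. So injectivity follows from Theorem \ref{main-inj}.

An element of $Q(K)$ which comes from every $Q(R_{\mathfrak p})$ is an unramified
class. Its image in $\cX^{\ad}=(BG)^{\ad}$ is trivial, so it comes from $\cX(R)$ by
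Theorem \ref{main-pur}. The resulting $G$-torsor on $R$ is generically trivial,
and hence trivial by Theorem \ref{main-inj}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-nr}]
By Lemma \ref{glue} and Corollary \ref{field}, a class in $\pi_0\cX(L(t))$ which is
unramified on $\A^1_L$ comes from $\pi_0\cX(L)$. We use this in (1) and (2).

(1) Let $\cH$ be the Nisnevich sheaf, and let $X$ be smooth and connected, with
function field $L$. Theorem \ref{main-inj}, applied to the henselian local rings of
$X$, shows that $\cH(X)\ra\pi_0\cX(L)$ is injective.

Let $\sigma\in\cH(\A^1_X)$. Its generic value comes from each henselian local ring
of $\A^1_L$, and so by patching from each local ring. It therefore comes from a
class $c\in\pi_0\cX(L)$. By injectivity $\sigma=c$ on $\A^1_{X'}$ for some dense
open $X'\subset X$. Hence $\sigma$ agrees generically, and so everywhere, with the
pullback of $\sigma(0)$. This proves that $\cH$ is $\A^1$-invariant.

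It follows that $\cX\ra\cH$ factors through the $\A^1$-localization of $\cX$. The
natural map $\cH\ra\pi_0^{\A^1}\cX$ thus has a retraction. It is an epimorphism by
\cite[Section 2, Corollary 3.22]{MV}, so it is an isomorphism.

(2) The map is defined because a discrete valuation ring of $L(t)$ meets $L$ in a
discrete valuation ring or in all of $L$. It is injective because an isomorphism
over $L(t)$ can be specialized at all but finitely many $t=a\in k$.

An element of $H_{\nr}(L(t),\cX)$ comes from some $c\in\pi_0\cX(L)$. Let $\cO$ be a
discrete valuation ring of $L$ containing $k$, with uniformizer $\varpi$. Since $c$
comes from $\cO[t]_{(\varpi)}$, there is an object over $\cO[t,1/h]$, with $h$ not
divisible by $\varpi$, which is isomorphic to $c$ over $L(t)$. For all but finitely
many $a\in k$ the element $h(a)$ is a unit and the isomorphism specializes at $a$.
So $c$ comes from $\cO$.

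(3) A class in $H_{\nr}(k(X),\cX)$ comes from each local ring of $X$ by Theorem
\ref{main-pur}. It does so uniquely by Theorem \ref{main-inj}, so these germs form
a section of the Zariski sheaf. Conversely, a section is determined by its generic
value. This value lies in $H_{\nr}$, because every valuation ring of $k(X)/k$
dominates a local ring of $X$.
\end{proof}

\appendix

\section{Torsors on the Projective Line}

Here we construct the deformation used in Theorem \ref{line}.

\begin{prop}\label{deform}
Let $R$ be geometric and let $H$ be an adjoint semisimple $R$-group. Let $E$ be an
$H$-torsor on $\PP^1_R$ which is trivial outside a closed subscheme
$Z\subset\A^1_R$, finite over $R$. After pulling $E$ back along $t\mapsto t^d$ for
some $d\geq1$, there is an $H$-torsor $\cE$ on $\PP^1\times\Spec R[u]$ such that
\begin{itemize}
\item $\cE$ restricts to $E$ on $u=0$,
\item the restrictions of $\cE$ to $u=1$, to $t=0$ and to $t=1$ are pulled back
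from $R$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Bun_H$ be the smooth algebraic $R$-stack of $H$-torsors on $\PP^1$. The
torsors pulled back from the base form an open substack $BH$, because $H$ is
affine and $H^1(\PP^1,\cO)=0$ \cite[Section 3]{CF}.

Over an algebraically closed field every torsor on $\PP^1$ is induced from $\cO(1)$
by a cocharacter $\lambda$. The connected components of $\Bun_H$ are indexed by the
class of $\lambda$ in the finite group $\pi_1(H)$ \cite{Ho}. Pullback along
$t\mapsto t^d$ multiplies $\lambda$ by $d$. So we may assume that, on each geometric
closed fiber, $E$ lies in the component of the trivial torsor. This component is
smooth and connected, hence irreducible.

Choose a finite \'etale $R$-algebra $R'$ which splits $H$ \cite[XXIV, 4.1]{SGA3}.
Replacing it by a power, we may take its rank $\nu$ so large that
$H^1(\PP^1_\kappa,\ad E(\nu))=0$ for the residue field $\kappa$ of each maximal
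ideal of $R$. These fields are infinite. So we can choose primitive elements on
the closed fibers and lift them, to embed $Y=\Spec R'$ in $\A^1_R$ away from $Z$ and
from the sections $0$ and $1$. Let $a\in R'$ be the image of $t$.

The divisor $t=a$ in $\A^1_{R'}$ is open and closed in the preimage of $Y$. Let
$\Omega\subset\A^1_{R'}$ be the complement of the rest of this preimage and of the
preimage of $Z$. Then $\Omega\ra\PP^1_R$ is \'etale and is an isomorphism over $Y$.
Fix a trivialization of $E$ on $\Omega$.

A split semisimple Lie algebra over $\Q$ has a basis of nilpotent elements. This
gives a basis $e_1,\dots,e_r$ of $\Lie(H)\otimes R'$ for which the exponentials are
homomorphisms $\G_a\ra H_{R'}$. Let $P$ be the affine space over $R$ given by the
free module $(R')^r$. For a point $b=(b_1,\dots,b_r)$ of $P$ put
$$g_b=\prod_{j=1}^r\exp\Bigl(\frac{b_je_j}{t-a}\Bigr).$$
This is an automorphism of $E$ over $\Omega-Y$. Let $E_b$ be the torsor obtained by
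patching $E|_\Omega$ and $E|_{\PP^1-Y}$ along $g_b$. We get a map $P\ra\Bun_H$ which
sends $0$ to $E$.

On a closed fiber, the derivative of this map at $0$ is, up to sign, the boundary
map
$$H^0(Y_\kappa,\ad E(Y)|_{Y_\kappa})\ra H^1(\PP^1_\kappa,\ad E).$$
It is surjective by the choice of $\nu$. So $P_\kappa\ra(\Bun_H)_\kappa$ is smooth
at $0$, and its image contains a nonempty open part of the component of the
trivial torsor. By irreducibility the preimage of $BH$ is a nonempty open subset
of $P_\kappa$, and so it has a $\kappa$-point.

Lift these points, for all $\kappa$ at once, to $b\in P(R)$. Then $E_b$ lies in the
open substack $BH$ at every closed point of $\Spec R$, so it is pulled back from
$R$. Take $\cE=E_{ub}$. Outside $Y$ it is the pullback of $E$, so it is constant on
$t=0$ and on $t=1$.
\end{proof}

\section{The Geometry of Pointed Curves}

\begin{proof}[Proof of Lemma \ref{geometry}]
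(1) We use the presentation lemma of Quillen and Gabber
\cite[Theorem 3.1.1]{CTHK}, \cite[Proposition 2.3]{CF}. It gives an affine open
$U'\subset U$ containing $\Spec R$, and a smooth map $U'\ra S$ of relative
dimension one to an affine scheme, such that $Z_1\cap U'$ is finite over $S$.

Let $C$ be the component of $U'\times_S\Spec R$ containing the diagonal $\Delta$.
Let $\rho$ be the first projection, and put $Z=\Delta\cup\rho^{-1}Z_1$. The map
$\rho$ is flat because $\Spec R\ra S$ is.

(2) Let $\kappa$ be the residue field of a maximal ideal of $R$. The first
infinitesimal neighborhood of $Z_\kappa$ in $C_\kappa$ is a finite subscheme of a
smooth curve over an infinite perfect field, so it embeds in $\A^1_\kappa$. Lift
these embeddings to a function $\phi$ on $C$.

Then $\phi$ is \'etale at the closed points of $Z$, and hence along $Z$. By
Nakayama's lemma it is a closed immersion on $Z$. Shrink $C$ so that $\phi$ is
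\'etale. Now $Z$ is open and closed in $\phi^{-1}\phi(Z)$, and we remove its
complement.

After a translation $\phi\Delta=0$. Choose $c\in R$ whose section misses $\phi(Z)$
on the closed fibers, and so everywhere. It is a unit because $\Delta\subset Z$.
Divide $\phi$ by $c$.

(3) Any finite set of points on a smooth affine variety has an open neighborhood
which is a tower of elementary fibrations. This is Artin's construction
\cite[XI, 3.3]{SGA4}; for finitely many points, specialize to closed points and
iterate \cite[Proposition 2.3]{PSV}. In characteristic zero such a tower is
aspherical \cite[XI, 4.6]{SGA4}. So $T$ is a cofiltered limit of aspherical schemes,
and both sides of the asserted isomorphism commute with this limit.
\end{proof}

\end{document}
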